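\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[capitalise]{cleveref}
\newcommand{\e}{\mathop{\mathbf{E}}\limits}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ct}{^\dagger}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\bits}{\{0,1\}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Eliminating Intermediate Measurements in Linear Space\\ and Quasi-Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a quantum algorithm with time $T$ and space $S\geq\log T$, which makes intermediate measurements but has no classical memory, can be simulated by a unitary algorithm with space $O(S)$ and time $T^{O(\log T)}$. If $\log^6T\leq S\leq T$, the time improves to $T^{O(\log T/\log S)}$. The previous simulations with space $O(S)$, by Girish, Raz and Zhan and by Fefferman and Remscrim, take time $2^{O(S)}$.

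Both bounds come from a tradeoff: for every $k$, time $T^{O(k)}$ and space $O(S+S\log T/k)$ suffice, and a further factor of $\log S$ is saved in the second term when $S\geq\log^6T$.

We also improve the time-efficient simulation of Girish and Raz. For $\log^3T\leq S\leq T$, we keep its time $T\cdot\poly(S)$ and reduce its space from $O(S\log T)$ to $O(S\log T/\log S)$. In particular, polynomial-time algorithms on $n^{\Omega(1)}$ qubits can be made unitary in polynomial time with a constant-factor increase in space.
\end{abstract}

\section{Introduction}

When qubits are scarce, it matters whether a computation can be made unitary without enlarging its memory. Postponing each measurement to the end costs a fresh qubit, so an algorithm with time $T$ and space $S$ may end up using space $S+T$. Girish, Raz and Zhan~\cite{GRZ21} avoided this cost for algorithms whose memory is entirely quantum. They reduced the computation to powering a contraction matrix of dimension $2^{O(S)}$, and obtained a unitary simulation with space $O(S)$ and time $2^{O(S)}$. Fefferman and Remscrim~\cite{FR21} independently obtained these bounds for general quantum algorithms. This settles the question in logarithmic space, but for larger $S$ the slowdown can be exponential. Girish and Raz~\cite{GR22} later gave a simulation with time $T\cdot\poly(S)$, at the price of space $O(S\log T)$.

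Our first main result, \cref{thm:main}, works in the model of \cite{GRZ21,GR22} and removes the exponential dependence on $S$ while keeping the space linear. For every $k\geq1$, it gives a unitary simulation with error $\varepsilon$, time $T^{O(k)}\cdot\poly(1/\varepsilon)$ and space
\begin{equation}\label{eq:b}
O\left(S+\frac{S\log T}{k\cdot b}\right),\qquad\text{where}\quad b=\max\left\{1,\ \log\frac{S}{k^3\log^2(T/\varepsilon)}\right\}.
\end{equation}
Our second main result, \cref{thm:state}, reduces the space of the Girish--Raz simulation by a factor of $\log S$. The table compares the bounds for constant error and $\log T\leq S\leq T$.

\begin{center}
\begin{tabular}{llll}
 & Space & Time & Condition\\ \hline
\cite{GRZ21,FR21} & $O(S)$ & $2^{O(S)}$ & \\
\cite{GR22} & $O(S\log T)$ & $T\cdot\poly(S)$ & \\ \hline
\cref{col:linear} & $O(S)$ & $T^{O(\log T)}$ & \\
\cref{col:linear} & $O(S)$ & $T^{O(\log T/\log S)}$ & $S\geq\log^6T$\\
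\cref{thm:state} & $O(S\log T/\log S)$ & $T\cdot\poly(S)$ & $S\geq\log^3T$
\end{tabular}
\end{center}

\subsubsection*{Simultaneous Time and Space Classes}

The equality $\mathsf{BQ_QL}=\mathsf{BQ_UL}$ of \cite{GRZ21} says that intermediate measurements add no power in polynomial time and logarithmic space. \cref{col:classes} gives two analogues for larger space. Measurements add no power in quasi-polynomial time and space $O(S)$, for \emph{every} $S\geq\log n$. They also add no power in polynomial time and space $O(S)$, for every $S\geq n^{\Omega(1)}$.

\subsubsection*{Measurements versus Resets}

Zhandry~\cite{Zha24} proved that if qubits may also be reset, then every black-box unitary simulation needs space $\Omega(T)$ or time $2^{\Omega(S)}$. Our constructions are black-box: they use the gates of the given algorithm only by running them forwards or backwards. So at linear space, removing resets in this way takes exponential time in general, while removing measurements takes at most quasi-polynomial time. His theorem also explains why our results exclude resets and erasable classical memory.

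\subsubsection*{What Remains Open}

We do not obtain linear space and polynomial time together for all $S$. That is now known when $S=O(\log T)$ and when $S=T^{\Omega(1)}$. At linear space, our bound improves on $2^{O(S)}$ exactly when $S=\omega(\log^2T)$. Also, \cref{thm:main} reproduces the distribution of $\log(1/\varepsilon)$ output qubits, whereas \cref{thm:state} reproduces the whole final state.

\subsection{Techniques}

As in \cite{GR22}, we view a measurement as a random phase flip and use pseudorandom bits for the flips. The seed is kept in superposition, so its length is the space overhead. A generator that is accurate on all $S$-qubit programs is too expensive, and we use a weaker one.

Our generator may fail, but only by raising the entropy of the state. Apart from a part with tiny trace norm, its error has Frobenius norm $2^{-\Delta}$ times that of the input (\cref{def:gen}). The seed length is proportional to $\Delta$ and does not depend on the number of qubits. We take $\Delta\approx S/k$ and proceed in three steps.
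\begin{itemize}
\item We expand the true computation as a signed sum of $T^{O(k)}$ pseudorandom computations, each of which restarts the generator $O(k)$ times. Every term of the remainder contains $k$ consecutive errors. On $S$ qubits there is no room for the entropy to rise by $\Delta$ that many times, so the remainder is negligible.
\item We replace the $O(k)$ independent seeds by the vertices of a short random walk. A second signed sum, with $2^{O(k)}$ terms, corrects the resulting error. This costs $O(S)$ additional bits in total.
\item We evaluate the signed sum by amplitude estimation. The time is polynomial in the number of terms.
\end{itemize}
The powering algorithm of \cite{GRZ21} holds the vectorized density matrix as a quantum state, and so pays in time for the ratio $2^{S/2}$ between the trace and Frobenius norms. Here every term is a physical computation, and that ratio enters only the error analysis.

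The factor $b$ comes from a Nisan--Zuckerman recursion~\cite{NZ96,Arm98}. Its usual analysis charges each level for the entire memory. We instead observe that a test of rank $R$, preceded by a step that reads $\mu$ bits, sees only a subspace of dimension $2^\mu R$. The charge then depends on the rank of the test relative to the entropy of the input.

\subsection{Related Work}

The closest works are \cite{GRZ21,FR21,GR22,Zha24}, discussed above. Tupker~\cite{Tup26} recently eliminated measurements from logspace algorithms with one-sided error, and a recent preprint~\cite{OAI26} proves $\mathsf{L}=\mathsf{BPL}$. These theorems concern the regime in which time $2^{O(S)}$ is affordable.

Our tools come largely from classical derandomization. Signed combinations of generators were introduced by Braverman, Cohen and Garg~\cite{BCG18}. The expansion in \cref{lemma:expand} is the Richardson iteration of \cite{AKM20,CDR21,PV21}. The dimension-free spectral analysis of the generator of \cite{INW94} goes back to \cite{RV05,HPV21}; see \cite{CDG26} for a recent analysis for permutation programs. Pyne and Vadhan~\cite{PV21}, Chen et al.~\cite{CHL23} and Cheng and Wu~\cite{CW25} combine these ideas for permutation programs of unbounded width, and our case $b=1$ follows their outline. Hoza~\cite{Hoz21} and Cheng and Wu~\cite{CW25} avoid a $\log k$ loss in recycling the seeds by other methods; \cref{lemma:recycle} uses a truncation in the style of Smolyak~\cite{Smo63}. Charging a generator for the entropy gained by the state is an idea of Raz and Reingold~\cite{RR99}.

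To our knowledge, the use of signed generators to eliminate measurements is new. So are the two-norm guarantee of \cref{def:gen}, its dimension-free construction from extractors, and the error reduction under that guarantee.

\subsection{Paper Organization}

\cref{sect:pre} fixes the model and collects known tools. \cref{sect:gen} constructs the generators, and \cref{sect:state} derives the time-efficient simulation from them. \cref{sect:signed} builds the signed sum, which \cref{sect:main} turns into a unitary circuit. Appendix~\ref{app:ext} proves the extractor bound that we use.

\section{Preliminaries}\label{sect:pre}

Logarithms are in base 2, and error parameters lie in $(0,1/2]$. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_\F$ for the spectral, trace and Frobenius norms. An operator $Y$ on $S$ qubits satisfies $\|Y\|_1\leq2^{S/2}\|Y\|_\F$. The norm of a linear map on matrices is its operator norm with respect to $\|\cdot\|_\F$. An average of unitary conjugations increases neither $\|\cdot\|_1$ nor $\|\cdot\|_\F$.

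\subsection{Quantum Algorithms}

Our gates are Hadamard, CNOT, and the $\pi/8$ gate and its inverse. They express NOT, $Z$ and Toffoli exactly. An \emph{algorithm with time $T$ and space $S$} applies $T\geq2$ operations to $\rho_0=\ket{0^S}\bra{0^S}$. Each operation is a gate or a single-qubit measurement
\[\rho\mapsto\tfrac12(\rho+Z\rho Z),\]
and there are no resets. The final state is denoted $\rho_T$, and the output is obtained by measuring designated qubits of it. The algorithm is \emph{unitary} if all its operations are gates.

The list of operations must be computable from the input in time $\poly(T)$ and space $O(S)$. The circuits that we construct are uniform in the same sense, with respect to their own time and space. We write $\mathsf{BQ_QTISP}(T,S)$ and $\mathsf{BQ_UTISP}(T,S)$ for the problems decided with error $1/3$ by such algorithms and by unitary ones, respectively.

If $S>T$, deferring the measurements already gives space $2S$ and time $O(T)$. So all our proofs may assume $S\leq T$. Adding idle steps, we also assume that $T$ is a power of two.

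\subsection{Unitary Programs and Generators}

A \emph{unitary program} of length $T$ over an alphabet $\Sigma$ consists of unitaries $U_t(r)$ of a common finite dimension, for $1\leq t\leq T$ and $r\in\Sigma$. For $w\in\Sigma^T$, let $U(w)=U_T(w_T)\cdots U_1(w_1)$. For a map $G:\bits^s\to\Sigma^T$, define
\[\Phi(Y)=\e_w\big[U(w)YU(w)\ct\big],\qquad\Phi^G(Y)=\e_z\big[U(G(z))YU(G(z))\ct\big],\]
where $w$ and $z$ are uniform. The alphabet is $\bits$ unless stated otherwise. Every algorithm is a unitary program with $\Phi(\rho_0)=\rho_T$: a gate ignores its bit $r$, and a measurement applies $Z^r$.

A generator $G:\bits^s\to\bits^T$ with $s\geq\log T$ is \emph{explicit} if, for each $t$, a circuit of $\poly(s)$ NOT, CNOT and Toffoli gates adds $G(z)_t$ to a target bit, using $O(s)$ scratch bits and restoring them. The circuit must be computable in time $\poly(s)$ and space $O(s)$.

\begin{lemma}\label{lemma:run}
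Given an algorithm with time $T$ and space $S$ and an explicit $G$ with seed length $s$, there is a unitary circuit with time $T\cdot\poly(s)$ and space $S+O(s)$ whose first $S$ qubits end in the state $\Phi^G(\rho_0)$.
\end{lemma}
\begin{proof}
Put the seed in uniform superposition. If step $t$ is a measurement, compute $G(z)_t$, apply $Z$ controlled on it, and uncompute it. The final state is $2^{-s/2}\sum_zU(G(z))\ket{0^S}\otimes\ket z$.
\end{proof}

\subsection{Tools from Prior Works}

\paragraph{Small-bias strings} We need the construction of \cite{AGHP92} with little scratch space.

\begin{lemma}\label{lemma:bias}
For every $n$ and $\lambda\leq1/2$ there are $\ell=O(\log(n/\lambda))$ and $h:\bits^{2\ell}\to\bits^n$ such that $|\e_y[(-1)^{\langle x,h(y)\rangle}]|\leq\lambda$ for all $x\neq0$. Each bit of $h(y)$ is computed by a reversible circuit of size $\poly(n,\ell)$ with $O(\ell)$ scratch bits.
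\end{lemma}
\begin{proof}
Take the least $\ell$ of the form $2\cdot3^i$ with $2^\ell\geq n/\lambda$, so that $X^\ell+X^{\ell/2}+1$ is irreducible over $\mathbb{F}_2$. For $y=(u,v)\in\mathbb{F}_{2^\ell}^2$, let $h(y)_j=\langle u^j,v\rangle$ for $0\leq j<n$. The bias at $x$ equals the probability that $\sum_jx_ju^j=0$, which is at most $n/2^\ell$.

To compute $u^j$ we use three field registers, following \cite{BC92}. The update $R_1\leftarrow R_1+uR_2$ takes $\poly(\ell)$ Toffoli gates and no scratch. Performing the two updates $R_3\leftarrow R_3+u^jR_2$ and $R_1\leftarrow R_1+u^{j'}R_3$, and then performing both again, adds $u^{j+j'}R_2$ to $R_1$ and restores $R_3$. Recursive halving therefore computes $u^j$ with $O(j^2)$ basic updates. Add $\langle u^j,v\rangle$ to the target and uncompute.
\end{proof}

Let $H$ be the transition matrix of the walk $z\mapsto z\oplus h(y)$ on $\bits^n$, and let $J$ be the matrix with all entries $2^{-n}$. The eigenvalues of $H$ are the biases of $h$, so $\|H^a-J\|\leq\lambda^a$ for $a\geq1$. Suppose that $F_1,\ldots,F_p$ map $\bits^n$ to contractions on a Hilbert space. For matrices $X_i$ indexed by $\bits^n$, define the multilinear expression
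\[[X_1,\ldots,X_{p-1}]=2^{-n}\sum_{z_1,\ldots,z_p}\Big(\prod_{i<p}X_i(z_i,z_{i+1})\Big)F_p(z_p)\cdots F_1(z_1).\]
It is obtained by multiplying the contractions $\bigoplus_zF_i(z)$ alternately with the matrices $X_i^{\mathsf T}\otimes I$, and compressing to the uniform vector. Hence
\begin{equation}\label{eq:multi}
\big\|[X_1,\ldots,X_{p-1}]\big\|\leq\prod_i\|X_i\|.
\end{equation}
Note that $[J,\ldots,J]$ is the expectation of $F_p(z_p)\cdots F_1(z_1)$ over independent uniform $z_i$. Likewise, $[H^{e_1},\ldots,H^{e_{p-1}}]$ is its expectation when $z_1$ is uniform and $z_{i+1}$ is reached from $z_i$ by $e_i$ steps of the walk.

\paragraph{Extractors} Trevisan's extractor~\cite{Tre01,RRV02} is secure against quantum side information~\cite{DPVR12}. We use the following form, proved in Appendix~\ref{app:ext}.

\begin{lemma}\label{lemma:ext}
Let $\mu$ be a power of two, let $D\geq0$ be an integer, and let $\xi\leq1/2$. There is a map $\Ext:\bits^n\times\bits^d\to\bits^\mu$, with $\mu\leq n=O(D+\mu+\log(1/\xi))$ and with $d=O(\log^2(n/\xi))$ a power of two, that has the following property. Suppose that $0\preceq\sigma_x\preceq\Omega$ and $\Tr\,\sigma_x\leq1$ for all $x\in\bits^n$, where $\Tr\,\Omega\leq2^D$. Then for all operators $0\preceq M_r\preceq I$, $r\in\bits^\mu$,
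\[\Big|\e_{x,y}\Tr[M_{\Ext(x,y)}\sigma_x]-\e_{x,r}\Tr[M_r\sigma_x]\Big|\leq\xi.\]
Each output bit is computed by a reversible circuit of size $\poly(n,d)$ with $O(d)$ scratch bits.
\end{lemma}

\paragraph{Amplitude estimation} Let a unitary circuit $V$ set a flag qubit with probability $a$. By \cite[Theorem 12]{BHMT02}, phase estimation of its Grover iterate with $M$ iterations gives an estimate of $a$ with error at most $\pi j/M+(\pi j/M)^2$, except with probability $1/(2j-2)$, for every integer $j\geq2$. Only the two reflections in the iterate need to be controlled. The Fourier transform on $\log M$ qubits can be approximated over our gates by the space-efficient Solovay--Kitaev theorem~\cite{MW12}. Taking $j=\Theta(1/\delta)$ gives:

\begin{lemma}\label{lemma:ae}
If $V$ has time $T'$ and space $S'$, then there is a unitary circuit with time $\poly(T'S'W/\delta)$ and space $O(S'+\log(W/\delta))$ that, with probability at least $1-\delta$, outputs $a$ to within $\delta/W$.
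\end{lemma}

\paragraph{Simulation by matrix powering} For very small $S$ we fall back on the known simulation.

\begin{theorem}[{\cite[Section 5.2]{GRZ21}}]\label{thm:grz}
The output distribution of an algorithm with time $T$ and space $S$ can be reproduced to within total variation distance $\varepsilon$ by a unitary circuit with time $\poly(2^ST/\varepsilon)$ and space $O(S+\log(T/\varepsilon))$.
\end{theorem}

The statement in \cite{GRZ21} bounds the error of each outcome; apply it with error $2^{-S}\varepsilon/2$.

\section{Generators for Unitary Programs of Any Dimension}\label{sect:gen}

\begin{definition}\label{def:gen}
A map $G:\bits^s\to\bits^T$ is a \emph{$(\gamma,\eta)$-generator} if for every unitary program of length $T$, of any dimension, and every Hermitian $Y$, there are Hermitian $Y',Y''$ with
\[(\Phi-\Phi^G)(Y)=Y'+Y'',\qquad\|Y'\|_1\leq\eta\|Y\|_1,\qquad\|Y''\|_\F\leq\gamma\|Y\|_\F.\]
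\end{definition}

Throughout this section, $\Delta\geq\log T$ is an integer and $\Lambda=\log(T\Delta/\eta)$.

\subsection{A Generator from Small-Bias Strings}

\begin{lemma}\label{lemma:inw}
There is an explicit $(2^{-\Delta},0)$-generator with seed length $O(\Delta\log T)$.
\end{lemma}
\begin{proof}
We use the recursion of \cite{INW94}. Let $G_0$ be the identity on one bit, and let $G_i(z,y)$ be the concatenation of $G_{i-1}(z)$ and $G_{i-1}(z\oplus h_i(y))$. Here $h_i$ comes from \cref{lemma:bias}, with output length $|z|$ and bias $\lambda=2^{-\Delta}/T$. At all $\log T$ levels we can take $|y|=O(\Delta)$.

Let $\epsilon_i$ be the supremum of the norm of $\Phi-\Phi^{G_i}$ over programs of length $2^i$. Let $F_1(z)$ and $F_2(z)$ be the conjugations performed by the two halves of such a program on the string $G_{i-1}(z)$. Then $\Phi^{G_i}=[H]$, which is within $\lambda$ of $[J]$ by \eqref{eq:multi}. Also $[J]$ is within $2\epsilon_{i-1}$ of $\Phi$. As $\epsilon_0=0$, we get $\epsilon_{\log T}\leq T\lambda=2^{-\Delta}$.

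To compute an output bit, descend the recursion and add $h_i(y)$ to $z$ in place whenever the bit lies in the second half. Copy the remaining bit and undo the additions.
\end{proof}

\subsection{A Generator from Extractors}

We first fool tests whose rank is not much larger than the effective rank of the input.

\begin{lemma}\label{lemma:rank}
Suppose that $\Delta\geq C\Lambda^2$ for a sufficiently large constant $C$, and let $K=16\cdot4^\Delta/\eta$. There is an explicit $G$ with seed length $O(\Delta+\Delta\log T/\log(\Delta/\Lambda^2))$ such that
\[\big|\Tr[M(\Phi-\Phi^G)(Y)]\big|\leq\eta/8\]
for every unitary program of length $T$, every $Y\succeq0$ with $\Tr\,Y\leq1$, and every projector $M$ with $\|Y\|\cdot\mathrm{rank}(M)\leq K$.
\end{lemma}
\begin{proof}
Let $\mu$ be the power of two in $(\Delta/2,\Delta]$. Take $\Ext$ from \cref{lemma:ext} with $D=\mu+\lceil\log K\rceil$ and $\xi=\eta/(16T)$. Then $n=O(\Delta)$ and $d=O(\Lambda^2)$. So $B=\mu/d$ is an integer with $B\geq2$ and $\log B=\Omega(\log(\Delta/\Lambda^2))$.

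We define generators $G_i$ that output $B^i$ blocks of $\mu$ bits. Let $G_0$ be the identity on one block. The seed of $G_i$ is a seed of $G_{i-1}$ together with $x\in\bits^n$. Cut the output of $G_{i-1}$ into $B^i$ pieces of $d$ bits, and replace each piece $y$ by $\Ext(x,y)$.

Fix $Y$ and $M$. We show by induction that $G_i$ changes $\Tr[M\Phi(Y)]$ by at most $(B+\cdots+B^i)\xi$, for every unitary program of length $B^i$ over $\bits^\mu$. For $i=0$ there is no change.

For $i\geq1$, first replace the uniform blocks by $\Ext(x,y_1),\ldots,\Ext(x,y_{B^i})$, with $x$ and the $y_t$ independent and uniform. Do this one block at a time, from left to right. When replacing block $t$, fix $y_1,\ldots,y_{t-1}$ and the uniform blocks after $t$. The operator entering step $t$ is then a unitary conjugate $Y_x$ of $Y$, which depends only on $x$. If block $t$ equals $r$, the final value is $\Tr[M_rY_x]$, where $M_r$ is a unitary conjugate of $M$ that depends only on $r$.

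Let $\Pi$ project onto the span of the ranges of all the $M_r$, so that $\mathrm{rank}(\Pi)\leq2^\mu\,\mathrm{rank}(M)$. Put $\sigma_x=\Pi Y_x\Pi$ and $\Omega=\|Y\|\cdot\Pi$. Then
\[\Tr[M_rY_x]=\Tr[M_r\sigma_x],\qquad0\preceq\sigma_x\preceq\Omega,\qquad\Tr\,\sigma_x\leq1,\qquad\Tr\,\Omega\leq2^\mu K\leq2^D.\]
By \cref{lemma:ext}, this replacement costs at most $\xi$, and all of them together cost at most $B^i\xi$.

Now fix $x$ and group the $y_t$ into consecutive $B$-tuples. This gives a unitary program of length $B^{i-1}$ over $\bits^\mu$. Apply the induction hypothesis to it and average over $x$. This completes the induction.

Let $L\geq0$ be least with $\mu B^L\geq T$, and let $G$ output the first $T$ bits of $G_L$. A program over $\bits$ is a program over $\bits^\mu$ after padding and grouping its steps. Since $B^L\leq T$, the error is at most $2T\xi=\eta/8$. The seed length is $\mu+Ln$, and $L\leq1+\log T/\log B$. An output bit depends on one block at each level. We compute these $L$ blocks in scratch space, copy the bit, and uncompute them, so $G$ is explicit.
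\end{proof}

\begin{theorem}\label{thm:gen}
There is an explicit $(2^{-\Delta},\eta)$-generator with seed length
\[O\left(\Delta+\frac{\Delta\log T}{\max\{1,\log(\Delta/\Lambda^2)\}}\right).\]
\end{theorem}
\begin{proof}
If $\Delta<C\Lambda^2$, use \cref{lemma:inw}. Otherwise take $G$ from \cref{lemma:rank}, and write $\Psi=\Phi-\Phi^G$. Let $Y$ be Hermitian, scaled so that $\|Y\|_1=1$, and put $\alpha=4\|Y\|_\F^2/\eta$.

Split $Y=Y_0+Y_+-Y_-$ according to its spectrum. Here $Y_0$ contains the eigenvalues of absolute value above $\alpha$, and $0\preceq Y_\pm\preceq\alpha I$ contain the rest. Then $\|Y_0\|_1\leq\|Y\|_\F^2/\alpha=\eta/4$, so $\|\Psi(Y_0)\|_1\leq\eta/2$.

Let $N=\Psi(Y_+-Y_-)$, which has $\|N\|_1\leq2$. Split $N=N_0+Y''$, where $N_0$ contains the eigenvalues of absolute value above $2\alpha/K$. There are at most $K/\alpha$ of these. So \cref{lemma:rank} applies to each of $Y_\pm$, with $M$ the projector onto the positive or the negative eigenspace of $N_0$. This gives $\|N_0\|_1\leq4\cdot\eta/8$. Hence $Y'=\Psi(Y_0)+N_0$ has $\|Y'\|_1\leq\eta$. Finally,
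\[\|Y''\|_\F^2\leq\|Y''\|\cdot\|Y''\|_1\leq4\alpha/K=4^{-\Delta}\|Y\|_\F^2.\qedhere\]
\end{proof}

\section{Eliminating Measurements in Polynomial Time}\label{sect:state}

\begin{theorem}\label{thm:state}
Given an algorithm with time $T$ and space $S\geq\log^3(T/\varepsilon)$, there is a unitary circuit with time $T\cdot\poly(S)$ and space $O(S+S\log T/\log S)$ whose first $S$ qubits end in a state within trace distance $\varepsilon$ of $\rho_T$.
\end{theorem}
\begin{proof}
Apply \cref{thm:gen} with $\Delta=2S$ and $\eta=\varepsilon$. Since $S\leq T$, we have $\Lambda=O(\log(T/\varepsilon))=O(S^{1/3})$. So the seed length is $O(S+S\log T/\log S)$. By \cref{def:gen},
\[\|\rho_T-\Phi^G(\rho_0)\|_1\leq\varepsilon+2^{S/2}\cdot2^{-2S}\leq2\varepsilon.\]
The trace distance is half of this norm, and \cref{lemma:run} provides the circuit.
\end{proof}

\section{Error Reduction by Signed Sums}\label{sect:signed}

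\subsection{Restarting the Generator}

Fix $G$ with seed length $s$. A \emph{$p$-piece run} cuts the $T$ steps into $p$ consecutive, possibly empty intervals, and uses a seed $z_i\in\bits^s$ for the $i$-th interval. Each interval is of one of two kinds: either every step $t$ in it reads $G(z_i)_t$, or it is a single step that reads the first bit of $z_i$. Let $F_i(z_i)$ be the conjugation performed in the $i$-th interval. With independent uniform seeds, the run implements the channel $[J,\ldots,J]$.

\begin{lemma}\label{lemma:expand}
Let $G$ be a $(\gamma,\eta)$-generator with $\eta\leq1$, and let $k\geq1$. There is a list of at most $(2T)^k$ signed $2k$-piece runs, depending only on $T$ and $k$, with the following property. For every unitary program on $S$ qubits and every state $\rho$, the signed sum $\Psi$ of their channels satisfies
\[\|\Phi(\rho)-\Psi(\rho)\|_1\leq T^k\big(2^{S/2}(2\gamma)^k+4^k\eta\big).\]
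\end{lemma}
\begin{proof}
For $0\leq u\leq v\leq T$, let $\Phi_{u,v}$ be the channel of steps $u+1,\ldots,v$ on uniform bits. Let $P_{u,v}$ be the channel of these steps on the corresponding bits of $G(z)$. Both are the identity when $u=v$. For $u<v$, put
\[\Gamma_{u,v}=\Phi_{v-1,v}P_{u,v-1}-P_{u,v}.\]
Since $\Phi_{v,T}\Gamma_{u,v}=\Phi_{v-1,T}P_{u,v-1}-\Phi_{v,T}P_{u,v}$, telescoping gives $\Phi_{u,T}=P_{u,T}+\sum_{v>u}\Phi_{v,T}\Gamma_{u,v}$. Applying this identity $k$ times, with $t_0=0$, we get
\[\Phi=\sum_{j=0}^{k-1}\ \sum_{0<t_1<\cdots<t_j\leq T}P_{t_j,T}\,\Gamma_{t_{j-1},t_j}\cdots\Gamma_{t_0,t_1}
+\sum_{0<t_1<\cdots<t_k\leq T}\Phi_{t_k,T}\,\Gamma_{t_{k-1},t_k}\cdots\Gamma_{t_0,t_1}.\]
Let $\Psi$ be the first double sum. Expanding each $\Gamma$ turns it into at most $\sum_{j<k}(2T)^j\leq(2T)^k$ signed runs, each with at most $2k-1$ pieces. Pad them with empty intervals.

It remains to bound the second sum, which has at most $T^k$ terms. \cref{def:gen} applies to each $\Phi_{u,v}-P_{u,v}$, by making the steps outside the interval trivial. Moreover,
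\[\Gamma_{u,v}=(\Phi_{u,v}-P_{u,v})-\Phi_{v-1,v}(\Phi_{u,v-1}-P_{u,v-1}).\]
So for Hermitian $Y$ we have $\Gamma_{u,v}(Y)=Y'+Y''$, with Hermitian parts satisfying $\|Y'\|_1\leq2\eta\|Y\|_1$ and $\|Y''\|_\F\leq2\gamma\|Y\|_\F$. As $\Gamma_{u,v}$ is a difference of channels, $\|\Gamma_{u,v}(Y)\|_1\leq2\|Y\|_1$, and therefore $\|Y''\|_1\leq4\|Y\|_1$.

Fix a term and write $\Gamma_i=\Gamma_{t_{i-1},t_i}$. Starting from $Y_0=\rho$, decompose $\Gamma_i(Y_{i-1})=Y_i'+Y_i$ in this way. By induction,
\[\|Y_i\|_1\leq4^i,\qquad\|Y_i\|_\F\leq(2\gamma)^i,\qquad\|Y_i'\|_1\leq2\eta\cdot4^{i-1}.\]
Since $\Gamma_k\cdots\Gamma_1(\rho)=Y_k+\sum_{i=1}^k\Gamma_k\cdots\Gamma_{i+1}(Y_i')$, its trace norm is at most
\[2^{S/2}(2\gamma)^k+\sum_{i=1}^k2^{k-i}\cdot2\eta\cdot4^{i-1}\leq2^{S/2}(2\gamma)^k+4^k\eta.\]
The last factor $\Phi_{t_k,T}$ does not increase this norm.
\end{proof}

\subsection{Recycling the Seeds}

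Storing $2k$ independent seeds would cancel what we saved by using a weak generator. We replace them by a walk of length $O(k)$.

\begin{lemma}\label{lemma:recycle}
Let $p\geq2$, and let $H$ be the walk with bias $\lambda\leq1/4$. There is a list of at most $8^p$ signed tuples $(e_1,\ldots,e_{p-1})$ of positive integers, each with $\sum_ie_i\leq2p$, such that for all contraction-valued $F_1,\ldots,F_p$,
\[\Big\|[J,\ldots,J]-\sum\pm[H^{e_1},\ldots,H^{e_{p-1}}]\Big\|\leq2(8\lambda)^p.\]
\end{lemma}
\begin{proof}
Let $C_0=H$ and $C_a=H^{a+1}-H^a$ for $a\geq1$. Then $\|C_a\|\leq2\lambda^a$ and $\sum_aC_a=J$. By multilinearity,
\[[J,\ldots,J]=\sum_{a_1,\ldots,a_{p-1}\geq0}[C_{a_1},\ldots,C_{a_{p-1}}].\]
At most $2^{j+p}$ terms have $\sum_ia_i=j$, and by \eqref{eq:multi} each has norm at most $2^p\lambda^j$. So the terms with $j\geq p$ contribute at most $4^p\sum_{j\geq p}(2\lambda)^j\leq2(8\lambda)^p$. There are at most $4^p$ terms with $j<p$. Each expands into at most $2^p$ signed terms with $1\leq e_i\leq a_i+1$.
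\end{proof}

\begin{theorem}\label{thm:signed}
Let $2\leq S\leq T$, $2^{-S}\leq\delta\leq1/2$ and $1\leq k\leq S/\log T$. Define $b$ by \eqref{eq:b}, with $\delta$ in place of $\varepsilon$. There are $T^{O(k)}$ signs $\theta_\iota$ and generators $G_\iota$, of seed length $s=O(S+S\log T/(kb))$, such that
\[\Big\|\Phi(\rho)-\sum_\iota\theta_\iota\,\Phi^{G_\iota}(\rho)\Big\|_1\leq\delta\]
for every unitary program of length $T$ on $S$ qubits and every state $\rho$. The list can be enumerated in space $O(s)$ and time $T^{O(k)}$, and each $G_\iota$ is explicit given its entry in the list.
\end{theorem}
\begin{proof}
Take $G$ from \cref{thm:gen} with
\[\Delta=\lceil2S/k\rceil+\log T+2,\qquad\eta=\frac{\delta}{4(4T)^k}.\]
Then $\Delta=\Theta(S/k)$ and $\Lambda=O(k\log(T/\delta))$, so its seed length is $s_0=O(S/k+S\log T/(kb))$. The error in \cref{lemma:expand} is at most $2^{S/2}\cdot2^{-2S-k}+\delta/4\leq\delta/2$.

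Apply \cref{lemma:recycle} to each of the resulting runs, with $p=2k$ and the walk on $\bits^{s_0}$ of bias $\lambda=2^{-4-\lceil2S/k\rceil}$. Each run changes by at most $2(8\lambda)^{2k}\leq2^{-4S}$ in norm. There are at most $(2T)^k\leq2^{2S}$ runs. So the total effect on $\rho$ has trace norm at most $2^{2S}\cdot2^{S/2}\cdot2^{-4S}\leq\delta/2$.

We are left with at most $(2T)^k8^{2k}$ signed terms. Each is $\Phi^{G_\iota}$, where the seed of $G_\iota$ consists of $z_1$ and the choices for at most $4k$ steps of the walk. One step takes $O(S/k+\log s_0)$ bits, and $\log s_0=O(\log T)=O(S/k)$. So the seed length is $s_0+O(S)$. Pad all seeds to a common length $s\geq S$.

An entry of the list records the cut points, the kinds of the intervals and the numbers $a_i,e_i$. This takes $O(k\log T)=O(S)$ bits. To compute $G_\iota(\cdot)_t$, add the appropriate walk steps to $z_1$ in place, read the required bit from the resulting seed, and undo the additions.
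\end{proof}

\section{Eliminating Measurements in Linear Space}\label{sect:main}

\begin{theorem}\label{thm:main}
Consider an algorithm with time $T$, space $S\geq\log(T/\varepsilon)$ and at most $\log(1/\varepsilon)$ output qubits. For every integer $k\geq1$, there is a unitary circuit with time $T^{O(k)}\cdot\poly(1/\varepsilon)$ and space
\[O\left(S+\frac{S\log T}{k\cdot\max\big\{1,\ \log\big(S/(k^3\log^2(T/\varepsilon))\big)\big\}}\right)\]
whose output distribution is within total variation distance $\varepsilon$ of that of the algorithm.
\end{theorem}
\begin{proof}
Let $\delta$ be the largest power of $1/2$ that is at most $\varepsilon^4/100$. Add idle qubits and steps so that $\log(1/\delta)\leq S\leq T$. This changes $S$, $T$ and $b$ by constant factors only, as does using $\delta$ for $\varepsilon$ in \eqref{eq:b}. If $k>S/\log T$, then $2^S<T^k$ and \cref{thm:grz} proves the theorem. Otherwise take the list from \cref{thm:signed}. Add terms with $\theta_\iota=0$ until its length $W=T^{O(k)}$ is a power of two. Let $W_-$ be the number of negative signs.

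Number the outcomes $0,\ldots,r-1$, where $r\leq1/\varepsilon$. Let $c_j$ be the probability that the output is at most $j$, and let $c_{j,\iota}$ be this probability in the state $\Phi^{G_\iota}(\rho_0)$. Then $|c_j-\sum_\iota\theta_\iota c_{j,\iota}|\leq\delta$.

We first estimate $c_j$. Let $V_j$ be the following unitary circuit. Put an index register and a seed register in uniform superposition, and run the gates of the algorithm. If step $t$ is a measurement, go through all $\iota$: compute $G_\iota(z)_t$, apply $Z$ controlled on this bit and on the index being $\iota$, and uncompute the bit. At the end, set a flag if the index has sign $+1$ and the output is at most $j$, or if it has sign $-1$ and the output exceeds $j$. This circuit has time $WT\cdot\poly(s)+\poly(Wr)$ and space $O(s)$. Its flag probability $a_j$ satisfies
\[Wa_j-W_-=\sum_\iota\theta_\iota c_{j,\iota}.\]
By \cref{lemma:ae}, a unitary circuit $A_j$ therefore outputs, with probability at least $1-\delta$, a number $\tilde c_j$ with $|\tilde c_j-c_j|\leq2\delta$. It has time $T^{O(k)}\cdot\poly(1/\varepsilon)$. Its space is $O(s)$, because $\log(W/\delta)=O(S)$.

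We now sample from the distribution. Prepare a uniform superposition over the multiples $u$ of $\delta$ in $[0,1)$, and a counter set to zero. For $j=0,\ldots,r-2$, run $A_j$, increment the counter if $u\geq\tilde c_j$, and run $A_j^{-1}$. All rounds use the same workspace. The counter is the output.

Call $u$ \emph{good} if $|u-c_j|>2\delta$ for all $j$. At most a $5r\delta$ fraction of the values $u$ are not good. For good $u$, the comparison in round $j$ agrees with $u\geq c_j$ except with probability $\delta$. So on a clean workspace, the round is within $2\sqrt\delta$ in Euclidean norm of the ideal round, which makes the correct increment and leaves the workspace clean. These errors add up to at most $2r\sqrt\delta$.

The ideal counter equals $j$ exactly when $c_{j-1}\leq u<c_j$, where $c_{-1}=0$. This has probability within $\delta$ of $c_j-c_{j-1}$. The total variation distance is thus at most $5r\delta+2r\sqrt\delta+r\delta\leq8r\sqrt\delta\leq\varepsilon$.
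\end{proof}

\begin{corollary}\label{col:linear}
In the setting of \cref{thm:main}, there is a unitary simulation with space $O(S)$ and time $T^{O(\log T)}\cdot\poly(1/\varepsilon)$. If $S\geq\log^6(T/\varepsilon)$, there is one with space $O(S)$ and time $T^{O(1+\log T/\log S)}\cdot\poly(1/\varepsilon)$.
\end{corollary}
\begin{proof}
For the first claim take $k=\lceil\log T\rceil$. If $S\geq\log^6(T/\varepsilon)$, then every $k\leq\lceil\log T\rceil$ has $S/(k^3\log^2(T/\varepsilon))=\Omega(S^{1/6})$, and so $b=\Omega(\log S)$. Take $k=\lceil\log T/\log S\rceil$.
\end{proof}

\begin{corollary}\label{col:classes}
For every constructible $S=S(n)\geq\log n$,
\[\mathsf{BQ_QTISP}(2^{\polylog(n)},O(S))=\mathsf{BQ_UTISP}(2^{\polylog(n)},O(S)).\]
If $S\geq n^{\Omega(1)}$, then also
\[\mathsf{BQ_QTISP}(\poly(n),O(S))=\mathsf{BQ_UTISP}(\poly(n),O(S)).\]
The same holds for promise problems.
\end{corollary}
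\begin{proof}
A list of operations computed in space $O(S)$ has length $2^{O(S)}$, so $\log T=O(S)$. Reduce the error to $1/10$ by taking the majority of a constant number of copies. Then apply \cref{col:linear} with $\varepsilon=1/10$, adding $O(S)$ idle qubits if needed.
\end{proof}

\appendix
\section{Proof of \cref{lemma:ext}}\label{app:ext}

The argument follows \cite{Tre01,RRV02,DPVR12}, with polynomial designs as in \cite{HR03} and a second-moment bound in the style of \cite{FS08}. Put
\[\lambda=(\xi/(2\mu))^2,\qquad n=D+3\mu+\lceil\log(1/\lambda)\rceil,\]
and take $h:\bits^{2\ell}\to\bits^n$ of bias $\lambda$ from \cref{lemma:bias}.

\paragraph{Construction} Let $Q$ be the least power of two with $Q\geq2\ell$. Identify the $d=Q^2$ positions of the seed with $\mathbb{F}_Q^2$, and fix a set $A\subseteq\mathbb{F}_Q$ of size $2\ell$. For $0\leq i<\mu$, let $p_i$ be the polynomial whose coefficients are the base-$Q$ digits of $i$, and let $I_i=\{(a,p_i(a)):a\in A\}$. Define
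\[\Ext(x,y)_i=\langle x,h(y|_{I_i})\rangle.\]
Computing and uncomputing the bits of $h(y|_{I_i})$ one at a time gives the required circuit.

Let $c=\lfloor\log\mu/\log Q\rfloor$. All the $p_i$ have degree at most $c$, and for each occurring value of the coefficient of degree $c$, the lower coefficients take all possible values. So on a set of $a\leq c$ points, exactly $\mu/Q^a$ of the polynomials agree with $p_i$. On a larger set, only $p_i$ does. Counting the subsets of $A$ on which two polynomials agree, we obtain
\begin{equation}\label{eq:design}
\sum_{j\neq i}2^{|I_i\cap I_j|}\leq\sum_a\binom{2\ell}{a}\frac{\mu}{Q^a}=\mu(1+1/Q)^{2\ell}\leq3\mu.
\end{equation}

\paragraph{Reduction to one bit} Replace the bits of $r$ by those of $\Ext(x,y)$ from left to right. Replacing bit $i$ changes the expectation by
\[\e_{x,y}\Big[(-1)^{\Ext(x,y)_i}\,\Tr[N_{\Ext(x,y)_{<i}}\sigma_x]\Big],\qquad\text{where}\quad N_w=\tfrac12\e_{w'}[M_{w0w'}-M_{w1w'}].\]
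Here $\|N_w\|\leq1$. It suffices to bound this change by $\xi/\mu$ in absolute value.

Fix the bits of $y$ outside $I_i$, and write $v=y|_{I_i}$. For $j<i$, the bit $\Ext(x,y)_j$ depends on only $|I_i\cap I_j|$ bits of $v$. Let $f(x)$ list the truth tables of these functions. By \eqref{eq:design}, it fits in $3\mu$ bits. Put
\[\tau_x=\ket{f(x)}\bra{f(x)}\otimes\sigma_x,\qquad\Omega'=I\otimes\Omega.\]
Then $\tau_x\preceq\Omega'$ and $\Tr\,\Omega'\leq2^{D+3\mu}$. Since $v$ and $f(x)$ determine $\Ext(x,y)_{<i}$, the trace above equals $\Tr[N'_v\tau_x]$ for a contraction $N'_v$ that does not depend on $x$. So the change is at most $\e_v\|X_v\|_1$, where
\[X_v=\e_x\big[(-1)^{\langle x,h(v)\rangle}\tau_x\big].\]

\paragraph{The second moment} Let $\omega=\e_x[\tau_x]+2^{-D-3\mu}\Omega'$, so that $\Tr\,\omega\leq2$. We work on the support of $\omega$, and write $\widetilde X=\omega^{-1/4}X\omega^{-1/4}$. H\"older's inequality gives $\|X\|_1^2\leq\Tr\,\omega\cdot\|\widetilde X\|_\F^2$. Also, if $0\preceq X\preceq\kappa\omega$, then
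\[\|\widetilde X\|_\F^2=\Tr[\omega^{-1/2}X\omega^{-1/2}X]\leq\kappa\,\Tr\,X.\]
Thus $\|\widetilde\tau_x\|_\F^2\leq2^{D+3\mu}$ and $\|\e_x\widetilde\tau_x\|_\F^2\leq1$. Every $\Tr[\widetilde\tau_x\widetilde\tau_{x'}]$ is nonnegative. Separating the pairs with $x=x'$ and using the bias of $h$ for the others,
\begin{align*}
\e_v\|\widetilde X_v\|_\F^2&=\e_{x,x'}\Big[\e_v\big[(-1)^{\langle x\oplus x',h(v)\rangle}\big]\,\Tr[\widetilde\tau_x\widetilde\tau_{x'}]\Big]\\
&\leq2^{-n}\e_x\|\widetilde\tau_x\|_\F^2+\lambda\big\|\e_x\widetilde\tau_x\big\|_\F^2\leq2\lambda.
\end{align*}
Therefore $\e_v\|X_v\|_1\leq\sqrt{4\lambda}=\xi/\mu$, as required. \qed

\end{document}
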